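\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumitem}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ph{\varphi}
\def\mx{\mathbf{x}}
\def\my{\mathbf{y}}
\def\mn{\mathbf{n}}
\def\mff{\mathfrak{f}}
\def\one{\mathbf{1}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\wsto{\xrightharpoonup{\;*\;}}

\begin{document}
\title[Strong traces in heterogeneous media]{Strong traces to heterogeneous degenerate parabolic equations: existence and a smooth counterexample}
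\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong traces at $t=0$ for degenerate parabolic equations whose coefficients depend on time and space, without non-degeneracy conditions. Bounded quasi-solutions have strong traces in every dimension if the degeneracy can be straightened by a change of variables. This extends the theorem of Erceg and Mitrovi\'c on homogeneous equations. In one space dimension no such condition is needed, and the coefficients may be discontinuous. In two or more dimensions some condition is needed: we construct a scalar conservation law with a $C^\infty$ flux and a bounded entropy solution which has no strong initial trace. This settles the open problem of initial traces for general $C^1$ fluxes in all dimensions.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the behaviour as $t\to0$ of solutions to
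\begin{equation}\label{d-p}
\pa_t u+\dv_\mx \mff(t,\mx,u)=D^2_\mx\cdot A(t,\mx,u)
\quad\text{in }\R^{d+1}_+:=(0,\infty)\times\R^d ,
\end{equation}
where $D^2_\mx\cdot B=\sum_{i,j}\pa^2_{x_ix_j}B_{ij}$. The vector $\mff$ models convection, the symmetric matrix $A$ models a diffusion which may vanish in some or all directions, and their dependence on $(t,\mx)$ accounts for a heterogeneous medium.

Let $\cM$ be the space of Radon measures on $\R^{d+1}_+$ whose variation is finite on bounded sets, including those which reach $t=0$. Throughout the paper, $\mff$ and $A$ are Borel functions, bounded on bounded subsets of $[0,\infty)\times\R^d\times\R$, the matrix $A(t,\mx,\la)$ is non-decreasing in $\la$, and
\begin{equation}\label{standing}
\dv_\mx\mff(\cdot,\cdot,\la)-D^2_\mx\cdot A(\cdot,\cdot,\la)\in\cM\,,\qquad \la\in\R .
\end{equation}
The last condition is automatic if $\mff$ is $C^1$ and $A$ is $C^2$ in $(t,\mx)$.

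\begin{definition}\label{def:quasi}
A function $u\in L^\infty(\R^{d+1}_+)$ is a \emph{quasi-solution} to \eqref{d-p} if for every $\la\in\R$ there is $\gamma_\la\in\cM$ such that
\begin{equation}\label{e-c}
\begin{aligned}
\pa_t|u-\la|&+\dv_\mx\bigl(\sgn(u-\la)(\mff(t,\mx,u)-\mff(t,\mx,\la))\bigr)\\
&-D^2_\mx\cdot\bigl(\sgn(u-\la)(A(t,\mx,u)-A(t,\mx,\la))\bigr)=-\gamma_\la .
\end{aligned}
\end{equation}
It has a \emph{strong trace} if $\operatorname{ess\,lim}_{t\to0^+}u(t,\cdot)$ exists in $L^1_{loc}(\R^d)$.
\end{definition}

This is the notion used in \cite{EM}, except that we do not need $\gamma_\la$ to be continuous in $\la$. If $A=0$ and $\dv_\mx\mff=0$, Kruzhkov's \emph{entropy solutions} \cite{Kru} in $\R^{d+1}_+$ are the bounded functions for which the left hand side of \eqref{e-c} is non-positive for all $\la$.

Existence of the strong trace excludes an initial layer. In particular, it makes Kruzhkov's uniqueness theorem applicable when the initial datum is known to be attained only weakly. For homogeneous conservation laws it was proved under non-degeneracy conditions by Chen and Rascle \cite{CR} for $d=1$ and by Vasseur \cite{Vas} for all $d$, and without such conditions by Panov \cite{Pan05,Pan07}. Isotropic diffusion was considered in \cite{Kwon}, and ultra-parabolic equations in \cite{AM}. Erceg and Mitrovi\'c \cite{EM} then proved that bounded quasi-solutions have strong traces for all homogeneous coefficients $\mff(\la)$, $A(\la)$ of class $C^1$. A stochastic version of Panov's theorem, again for a homogeneous flux, was recently obtained in \cite{EKKM}.

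For heterogeneous coefficients, the results known to us rely on non-degeneracy or on a special block structure; see \cite{Pan07,AM,NPS,Mit} and the concluding section of \cite{EM}. Neves, Panov and Silva \cite{NPS} also showed that some condition is needed if the flux is rough. Whether entropy solutions to
\begin{equation}\label{scl}
\pa_tu+\dv_\mx\mff(t,\mx,u)=0
\end{equation}
have strong traces for every $\mff\in C^1$ is stated as an open problem in the introduction of \cite{EM}.

We first extend the theorem of \cite{EM} to a class of equations which may be heterogeneous and degenerate at the same time. When the derivatives exist, write $f=\pa_\la\mff$, $a=\pa_\la A$ and
\[
L_\la\phi=\pa_t\phi+\langle f(t,\mx,\la)\,|\,\nabla\phi\rangle+\sum_{i,j}a_{ij}(t,\mx,\la)\pa^2_{x_ix_j}\phi .
\]
All intervals below have positive length.

\begin{definition}\label{def:str}
Equation \eqref{d-p} \emph{can be straightened} on a compact interval $J$ near $\mx_0$ if there are integers $0\le k\le l\le d$ and $C^2$ coordinates $(t,\ph_1(t,\mx),\dots,\ph_d(t,\mx))$ on a relatively open neighbourhood $O$ of $(0,\mx_0)$ in $[0,\infty)\times\R^d$ such that:
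\begin{enumerate}[label=(\roman*)]
\item on $O\times J$ we have $a\nabla\ph_i=0$ for $i>k$, and $L_\la\ph_i=0$ for $i>l$;
\item at almost every point $(0,\mx)\in O$, the matrix $\int_Ja\,d\la$ has rank $k$, and $1,L_\la\ph_{k+1},\dots,L_\la\ph_l$ are linearly independent functions of $\la\in J$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:multi}
Let $\mff$, $A$, $\pa_\la\mff$ and $\pa_\la A$ be continuous. Assume that for every interval $I$ and a.e.~$\mx_0\in\R^d$, equation \eqref{d-p} can be straightened near $\mx_0$ on some subinterval of $I$. Then every quasi-solution to \eqref{d-p} has a strong trace.
\end{theorem}

\begin{remark}
A homogeneous equation can be straightened on every $J$, so Theorem \ref{thm:multi} contains the main theorem of \cite{EM}. Indeed, choose a basis $\xi_1,\dots,\xi_d$ such that $\xi_{k+1},\dots,\xi_d$ span $\ker\int_Ja\,d\la$, while $\xi_{l+1},\dots,\xi_d$ span the space of those $\xi$ in this kernel for which $\langle f\,|\,\xi\rangle$ equals a constant $c(\xi)$ on $J$. Put $\ph_i=\langle\xi_i\,|\,\mx\rangle$ for $i\le l$ and $\ph_i=\langle\xi_i\,|\,\mx\rangle-c(\xi_i)t$ for $i>l$.

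The same coordinates work if $A(\la)$ is multiplied by a positive $C^2$ function of $(t,\mx)$. The non-degenerate heterogeneous fluxes discussed at the end of \cite{EM} correspond to $l=d$. If $A=0$ and $\mff$ is smooth, then by the Frobenius theorem it suffices that the vector fields $L_\la$, $\la\in J$, span an involutive distribution of constant rank near $(0,\mx_0)$.
\end{remark}

On the line, neither a structural condition nor continuity of the coefficients is required.

\begin{theorem}\label{thm:1d}
If $d=1$, every quasi-solution to \eqref{d-p} has a strong trace.
\end{theorem}

Our main result is that this fails in the plane, even for entropy solutions and smooth fluxes.

\begin{theorem}\label{thm:counter}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $d=2$. There are a flux of the form
\begin{equation}\label{form}
\mff(t,\mx,\la)=\bigl(\mff_1(t,x_2,\la),\,\mff_2(t,x_1,\la)\bigr),
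\end{equation}
periodic in $\mx$, of class $C^\infty$ on $\R\times\R^2\times\R$ and bounded with all derivatives, and an entropy solution $0\le u\le1$ to \eqref{scl}, such that as $t\to0^+$
\[
u(t,\cdot)\wsto\tfrac12\ \text{ in }L^\infty(\R^2),\qquad
\bigl|u(t,\cdot)-\tfrac12\bigr|\to\tfrac12\ \text{ in }L^1_{loc}(\R^2).
\]
\item Let $d=3$. There are a time-independent flux $\mff\in C^\infty(\R^3\times\R;\R^3)$ with $\dv_\mx\mff=0$, and an entropy solution $0\le u\le1$ to \eqref{scl} which tends to $\frac12$ weakly but not strongly as $t\to0^+$.
\end{enumerate}
In both cases $u$ is a quasi-solution, $\gamma_\la$ is weakly-$\star$ continuous in $\la$, and $u$ has no strong trace.
\end{theorem}

Adding dummy variables gives examples in all higher dimensions. Thus the question on \eqref{scl} has a positive answer for $d=1$ and a negative one for every $d\ge2$. Since the constant $\frac12$ is also a solution, Theorem \ref{thm:counter} shows in addition that entropy solutions are not determined by a weakly attained initial datum.

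The proofs follow this plan.
\begin{enumerate}[label=(\alph*)]
\item Every quasi-solution generates a Young measure $\nu_\mx$ at $t=0$. The strong trace exists if $\nu_\mx$ is a Dirac mass.
\item If the equation can be straightened on $J$, the product of the masses of $\nu_\mx$ on the two sides of $J$ is at most $C_d\,\nu_\mx(J)$. The constant depends only on $d$, so Theorem \ref{thm:multi} follows by subdividing an interval.
\item For $d=1$ we use a functional which measures how finely the sets $\{u>\la\}$ and $\{u<\la\}$ are interlaced. At every scale, its variation in time is bounded by the defect measures.
\item On a torus of large dimension, a finite sequence of conservation laws can turn an oscillation between $0$ and $1$ in one variable into such an oscillation in other variables, with an arbitrarily small loss of amplitude.
\item We represent the variables of the torus by widely separated scales of $x_2$, and reproduce these conservation laws in the plane by fluxes which are small in $C^\infty$. Infinitely many repetitions bring an oscillation from scale zero to a positive scale.
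\end{enumerate}

Section \ref{sec:weak} deals with weak traces. Theorems \ref{thm:multi} and \ref{thm:1d} are proved in Sections \ref{sec:multi} and \ref{sec:1d}. Sections \ref{sec:torus} and \ref{sec:counter}, which can be read independently of the preceding ones, contain steps (d) and (e). We end with some remaining questions.

\section{Weak traces}\label{sec:weak}

The material of this section is standard (cf.~\cite{Pan05,EM}). Put
\[
G(\la)=\bigl(\la,\mff(t,\mx,\la),A(t,\mx,\la)\bigr),\qquad
\Div(r,F,B)=\pa_tr+\dv_\mx F-D^2_\mx\cdot B .
\]
Given a quasi-solution $u$, let $E\subseteq(0,\infty)$ be the set of Lebesgue points of the map $t\mapsto u(t,\cdot)\in L^1_{loc}(\R^d)$. It has full measure.

\begin{lemma}\label{lem:weak}
Let $u$ be a quasi-solution. Then for all $\la\in\R$ and both signs
\begin{equation}\label{semi}
\Div\bigl(\one_{\{\pm(u-\la)>0\}}(G(u)-G(\la))\bigr)\in\cM .
\end{equation}
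Moreover, there is a weakly measurable family of probability measures $\nu_\mx$ on $[-\|u\|_\infty,\|u\|_\infty]$ such that for every $g\in C(\R)$
\begin{equation}\label{young}
g(u(t,\mx))\wsto\langle\nu_\mx,g\rangle\quad\text{in }L^\infty(\R^d),\quad E\ni t\to0 .
\end{equation}
If $\nu_\mx$ is a Dirac mass for a.e.~$\mx$, then $u$ has a strong trace.
\end{lemma}

\begin{proof}
By \eqref{standing} and \eqref{e-c} with $\la<-\|u\|_\infty$ we have $\Div G(u)\in\cM$. Hence $\Div(G(u)-G(\la))\in\cM$ for all $\la$. Adding or subtracting \eqref{e-c} gives \eqref{semi}.

Let $\nu_\mx$ be the Young measure generated by some sequence $u(t_m,\cdot)$, $E\ni t_m\to0$. By \eqref{semi}, for $\phi\in C_c^\infty(\R^d)$ the derivative of $t\mapsto\int(u-\la)^+\phi\,d\mx$ is a finite measure on $(0,1)$, so this function has a limit as $E\ni t\to0$. Thus \eqref{young} holds for $g=(\cdot-\la)^+$, and by linearity and uniform approximation for all $g$. If $\nu_\mx=\delta_{u_0(\mx)}$, the choices $g(\la)=\la$ and $g(\la)=\la^2$ give $u(t,\cdot)\to u_0$ in $L^2_{loc}(\R^d)$.
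\end{proof}

\section{Existence of strong traces in several dimensions -- proof of Theorem \ref{thm:multi}}\label{sec:multi}

We write $s_{\alpha,\beta}(u)=\max\{\alpha,\min\{u,\beta\}\}$. The first two steps of the next proof use Panov's reduction of dimension \cite{Pan05} and Vasseur's blow-up \cite{Vas}, in the anisotropic form of \cite{AM,EM}. The third step is a quantitative variant of the localisation principle for H-measures \cite{Tar}. It takes the place of the compactness theorem used in \cite{EM}.

\begin{lemma}\label{lem:gap}
Let $\mff,A,\pa_\la\mff,\pa_\la A$ be continuous, let $u$ be a quasi-solution, and let $J=[\alpha,\beta]$ and $O$ be as in Definition \ref{def:str}. Then for a.e.~$\my$ with $(0,\my)\in O$
\begin{equation}\label{gap}
\nu_\my\bigl((-\infty,\alpha]\bigr)\,\nu_\my\bigl([\beta,\infty)\bigr)\le C_d\,\nu_\my\bigl((\alpha,\beta)\bigr),
\qquad C_d=9(1+d+d^2)^2 .
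\end{equation}
\end{lemma}

\begin{proof}
\textbf{I.} Fix a countable dense set $\Lambda\subseteq(\alpha,\beta]$. Subtracting \eqref{semi} at the levels $\alpha$ and $\la\in\Lambda$, and using \eqref{young}, we find $\mu_\la\in\cM$ such that for all $\phi\in C^2_c(O)$
\begin{equation}\label{weakform}
\int_\alpha^\la\Bigl(\int\one_{\{u>\kappa\}}L_\kappa\phi\,d\mx\,dt
+\int\nu_\mx((\kappa,\infty))\,\phi(0,\mx)\,d\mx\Bigr)d\kappa=\int\phi\,d\mu_\la .
\end{equation}
We pass to the coordinates $\ph_i$, which we again call $x_i$, and work in a coordinate box. The measure $d\mx$ acquires a positive continuous density, and by (i)
\[
L_\kappa=\pa_t+\sum_{i\le l}(L_\kappa\ph_i)\pa_{x_i}+\sum_{i,j\le k}\langle a\nabla\ph_i\,|\,\nabla\ph_j\rangle\pa^2_{x_ix_j}.
\]
No derivative in $\mx''=(x_{l+1},\dots,x_d)$ occurs. Disintegrate $\mu_\la$ with respect to $\mx''$, test with products of functions of $\mx''$ and of the other variables, and compare the parts which are absolutely continuous in $\mx''$. It follows that for a.e.~$\mx''$ and all $\la\in\Lambda$, identity \eqref{weakform} holds on the slice with $\mx''$ fixed, with a measure which is finite up to $t=0$. By Fubini's theorem it suffices to work on such a slice. From now on $\mx=(\tilde\mx,\bar\mx)\in\R^k\times\R^{l-k}$.

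\smallskip
\noindent\textbf{II.} Put $D_\eps\mx=(\sqrt\eps\,\tilde\mx,\eps\bar\mx)$. For $R\in\N$ and $\la\in\Lambda$ consider the following functions of $\my$:
\[
\frac{|\mu_\la|\bigl((0,R\eps)\times(\my+D_\eps B_R)\bigr)}{\det D_\eps},\qquad
\int_{B_R}\!\int_J\bigl|(\nu_{\my+D_\eps\mx}-\nu_\my)((\kappa,\infty))\bigr|\,d\kappa\,d\mx .
\]
Both tend to zero in $L^1_{loc}$ as $\eps\to0$, the first by Fubini's theorem and the second by continuity of translations. Hence, along one sequence $\eps\to0$, all of them tend to zero for a.e.~$\my$. Fix such a point $\my$ at which (ii) holds, and put $u_\eps(t,\mx)=u(\eps t,\my+D_\eps\mx)$. With the coefficients frozen at $(0,\my)$, define
\[
\Gamma(\la)=\int_\alpha^\la\Bigl(1,\ (L_\kappa\ph_i)_{k<i\le l},\ (\langle a\nabla\ph_i\,|\,\nabla\ph_j\rangle)_{i,j\le k}\Bigr)d\kappa ,
\]
and let $\cD(r,F,B)=\pa_tr+\dv_{\bar\mx}F-D^2_{\tilde\mx}\cdot B$. Rescaling \eqref{weakform} gives, for $\la\in\Lambda$,
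\begin{equation}\label{blown}
\cD\,\Gamma(s_{\alpha,\la}(u_\eps))=\mu_{\la,\eps}+\cD e_{\la,\eps}+\dv_{\tilde\mx}e'_{\la,\eps}.
\end{equation}
Here, on bounded subsets of $\R^{l+1}_+$, the measures $\mu_{\la,\eps}$ tend to zero in variation, and $e_{\la,\eps},e'_{\la,\eps}$ tend to zero uniformly by continuity of the coefficients.

Let $h(t,\mx,\kappa)$ be a weak-$\star$ limit point of $\one_{\{u_\eps>\kappa\}}$. Pass to the limit in the rescaled identity \eqref{weakform} and differentiate in $\la$. For a.e.~$\kappa\in J$ we obtain $\cD(\Gamma'(\kappa)h)=0$, with the constant initial value $\nu_\my((\kappa,\infty))$. This linear equation has constant coefficients and non-negative diffusion, so its bounded solutions are unique, by duality with Schwartz solutions of the adjoint equation. Thus $h=\nu_\my((\kappa,\infty))$, and therefore
\begin{equation}\label{blowlim}
g(u_\eps)\wsto\langle\nu_\my,g\rangle\quad\text{for every continuous $g$ with }g=g\circ s_{\alpha,\beta}.
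\end{equation}

\smallskip
\noindent\textbf{III.} The linear span of $\Gamma(J)$ has dimension $n\le1+d+d^2$. Choose $\la_1,\dots,\la_n\in\Lambda$ for which $|\det(\Gamma(\la_1),\dots,\Gamma(\la_n))|$, computed in this span, is at least half of its maximum over $J^n$. By Cramer's rule,
\[
\Gamma(\la)=\sum_jc_j(\la)\Gamma(\la_j),\qquad |c_j|\le2\ \text{ on }J .
\]
Put $v=(s_{\alpha,\beta}-\alpha)/(\beta-\alpha)$ and $r_{ij}=c_j\circ s_{\alpha,\la_i}-\delta_{ij}v$. These functions are continuous. Since $c_j(\alpha)=0$ and $c_j(\la_i)=\delta_{ij}$, we have $|r_{ij}|\le3\cdot\one_{(\alpha,\beta)}$. With $P_jw=\cD(w\,\Gamma(\la_j))$, the left hand side of \eqref{blown} for $\la=\la_i$ equals
\[
P_iv(u_\eps)+\sum_jP_jr_{ij}(u_\eps).
\]

The symbols $p_j(\tau,\tilde\xi,\bar\xi)$ of $P_j$ have no common zero other than the origin. Indeed, at a common zero the symbol associated with $\Gamma(\la)$ vanishes for all $\la\in J$. By (ii), its real part at $\la=\beta$ gives $\tilde\xi=0$, and its imaginary part gives $(\tau,\bar\xi)=0$. By anisotropic homogeneity, $|p|=(\sum_j|p_j|^2)^{1/2}$ is comparable to $|\tau|+|\tilde\xi|^2+|\bar\xi|$.

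Let $\psi\in C_c^\infty(\R^{l+1};[0,1])$ equal $1$ near the origin, and let $Q_i$ be the Fourier multiplier with symbol $q_i=(1-\psi)\overline{p_i}/|p|^2$. Its kernel is integrable, because by scaling the dyadic piece on which $|p|\sim2^m$ has a kernel of $L^1$ norm $O(2^{-m})$. Moreover, $Q_i\cD$ is bounded on $L^2$, and $q_i$ and $\tilde\xi q_i$ vanish at infinity.

Take a real $\phi\in C_c^\infty(\R^{l+1}_+)$ with $\|\phi\|_2=1$ and put $w_\eps=\phi\,(v(u_\eps)-\langle\nu_\my,v\rangle)$. Multiply \eqref{blown} for $\la=\la_i$ by $\phi$, move $\phi$ under the derivatives, apply $Q_i$, and sum over $i$. This gives
\[
w_\eps=-\sum_{i,j}Q_iP_j\bigl(\phi\,r_{ij}(u_\eps)\bigr)
+\sum_iQ_i(\phi\mu_{\la_i,\eps})+\sum_iQ_i\cD(\phi e_{\la_i,\eps})+K_\eps .
\]
Here $K_\eps$ consists of $\psi(D)w_\eps$ and of terms $Q_i(b+\dv_{\tilde\mx}b')$, with $b,b'$ uniformly bounded and supported in $\operatorname{supp}\phi$. Hence $(K_\eps)$ is precompact in $L^2$. The second sum tends to zero in $L^1$, and the third in $L^2$.

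We pair this identity with $w_\eps$, which is bounded in $L^\infty$ and tends to zero weakly in $L^2$. As $\sum_{i,j}|q_ip_j|^2\le1$, we get
\[
\|w_\eps\|_2^2\le\|w_\eps\|_2\Bigl(\sum_{i,j}\|\phi\,r_{ij}(u_\eps)\|_2^2\Bigr)^{1/2}+o(1).
\]
By \eqref{blowlim}, the variance of $v$ with respect to $\nu_\my$ is therefore at most $9n^2\nu_\my((\alpha,\beta))$. This variance equals $\frac12\iint(v(\la)-v(\la'))^2d\nu_\my d\nu_\my$, which is at least the left hand side of \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
If \eqref{gap} holds for an interval, it holds for every larger one. For each interval $I$, countably many of the neighbourhoods given by the assumption cover almost all of $\{t=0\}$. Thus, for a.e.~$\my$, inequality \eqref{gap} holds for all rational $\alpha<\beta$.

If such a $\nu_\my$ is not a Dirac mass, the left hand side of \eqref{gap} equals some $c>0$ for a rational interval. Divide this interval into $m$ equal parts and add the inequalities \eqref{gap} for the parts. We get $mc\le C_d$ for all $m$, which is impossible. Lemma \ref{lem:weak} completes the proof.
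\end{proof}

\section{Existence of strong traces in one dimension -- proof of Theorem \ref{thm:1d}}\label{sec:1d}

Fix $\la\in\R$ and $0\le\phi\in C_c^\infty(\R)$, and put $\rho_1=\phi\,(u-\la)^+$, $\rho_2=\phi\,(\la-u)^+$. Multiplying \eqref{semi} by $\phi$ we obtain
\begin{equation}\label{two}
\pa_t\rho_i+\pa_xF_i-\pa_x^2B_i=\mu_i\quad\text{in }(0,1)\times\R,\qquad i=1,2.
\end{equation}
The measures $\mu_i$ are finite, the functions $F_i,B_i$ are bounded and compactly supported in $x$, and $B_i\ge0$ by monotonicity of $A$. The triple $(\rho_1,F_1,B_1)$ vanishes outside $\{u>\la\}$, and $(\rho_2,F_2,B_2)$ vanishes outside $\{u<\la\}$. The proof has three steps.

\smallskip
\noindent\textbf{I.} Let the superscript $\eps$ denote convolution in $x$ with a standard even mollifier $\eta_\eps$, and put $J_i^\eps=F_i^\eps-\pa_xB_i^\eps$. We claim that
\begin{equation}\label{cross}
J_1^\eps\rho_2^\eps\to0,\qquad J_2^\eps\rho_1^\eps\to0\qquad\text{in }L^1((0,1)\times\R).
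\end{equation}
For the terms with $F_i$ this follows from $F_1\rho_2=F_2\rho_1=0$.

For the others, let $k_\eps(x)=e^{-|x|/\eps}/(2\eps)$, so that $\eps^2k_\eps''=k_\eps-\delta_0$ and $\eps|k_\eps'|=k_\eps$. Differentiate the bounded quantity $\int\rho_1\,(k_\eps*\rho_2)\,dx$ in time by means of \eqref{two}. The Dirac mass does not contribute, since $B_1\rho_2=B_2\rho_1=0$, and we obtain
\[
\frac1{\eps^2}\sum_{i\ne j}\iint B_i\,(k_\eps*\rho_j)\,dx\,dt\le C+\frac1\eps\sum_{i\ne j}\iint|F_i|\,(k_\eps*\rho_j)\,dx\,dt
\]
with $C$ independent of $\eps$. (To justify this, mollify \eqref{two} in $(t,x)$, integrate between two times in $E$, and remove the mollification.) The integrals on the right tend to zero, so $\eps^{-1}\iint B_i\,(k_\eps*\rho_j)\to0$ for $i\neq j$. Since $|\eta_\eps'|*\eta_\eps\le Ck_\eps/\eps$, it follows that $\iint|\pa_xB_i^\eps|\rho_j^\eps\to0$. This proves \eqref{cross}.

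\smallskip
\noindent\textbf{II.} Let $\ell>0$. For any pair $\rho=(\rho_1,\rho_2)$ of non-negative bounded functions on $\R$ with compact support, define $p,q:\R\to[0,1]$ by
\[
\ell p'=\rho_1-(\rho_1+\rho_2)p,\qquad -\ell q'=\rho_2-(\rho_1+\rho_2)q,\qquad p(-\infty)=q(+\infty)=0,
\]
and put $I_\ell(\rho)=\int\rho_2\,p\,dx$. This functional is sequentially continuous under weak-$\star$ convergence with supports in a fixed compact set, because $p$ then converges uniformly.

In the mass variable $\xi=\int_{-\infty}^x(\rho_1+\rho_2)$, the function $p$ is the convolution of $r=\rho_1/(\rho_1+\rho_2)$ with the approximate identity $\ell^{-1}e^{-\xi/\ell}\one_{\{\xi>0\}}$, and $I_\ell=\int(1-r)p\,d\xi$. Hence, with $0/0=0$,
\begin{equation}\label{Ilim}
\lim_{\ell\to0}I_\ell(\rho)=\int\frac{\rho_1\rho_2}{\rho_1+\rho_2}\,dx .
\end{equation}

If $\rho$ depends smoothly on time, then $\ell\dot p'+(\rho_1+\rho_2)\dot p=(1-p)\dot\rho_1-p\dot\rho_2$. Multiplying by $q$ and integrating by parts gives
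\[
\frac d{dt}I_\ell(\rho)=\int(\Phi_1\dot\rho_1+\Phi_2\dot\rho_2)\,dx,\qquad\Phi_1=(1-p)q,\quad\Phi_2=p(1-q).
\]
We have $0\le\Phi_i\le1$, and the equations for $p$ and $q$ give
\[
\ell\Phi_1'=(p+q-1)\rho_2,\qquad\ell\Phi_2'=-(p+q-1)\rho_1 .
\]

\smallskip
\noindent\textbf{III.} Apply these formulas to $\pa_t\rho_i^\eps+\pa_xJ_i^\eps=\mu_i^\eps$, with an auxiliary mollification in time. For $s<t<1$ in $E$ we get
\[
|I_\ell(\rho^\eps(t))-I_\ell(\rho^\eps(s))|\le\ell^{-1}\|J_1^\eps\rho_2^\eps-J_2^\eps\rho_1^\eps\|_{L^1}+(|\mu_1|+|\mu_2|)((0,t]\times\R).
\]
Let $\rho^0$ be the weak-$\star$ limit of $\rho(s)$ as $E\ni s\to0$. Let $\eps\to0$, then $s\to0$, and then $\ell\to0$. By \eqref{cross}, \eqref{Ilim} and $\rho_1(t)\rho_2(t)=0$,
\[
\int\frac{\rho_1^0\rho_2^0}{\rho_1^0+\rho_2^0}\,dx\le(|\mu_1|+|\mu_2|)((0,t]\times\R).
\]
The right hand side tends to zero with $t$, so $\rho_1^0\rho_2^0=0$ a.e. By \eqref{young}, for a.e.~$x$ there is no rational $\la$ such that $\nu_x$ charges both $(-\infty,\la)$ and $(\la,\infty)$. Hence $\nu_x$ is a Dirac mass, and Lemma \ref{lem:weak} applies. \qed

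\section{Transfer of oscillations on tori of large dimension}\label{sec:torus}

Let $\T=\R/2\pi\Z$. From now on all tori carry the Haar probability measure, and $\E$ denotes the integral with respect to it. A vector $X\in\Z^n$ is identified with the derivative $\langle X\,|\,\nabla\rangle$ on $\T^n$. We freely regard a function on a torus as a function on any larger torus.

\begin{definition}
A \emph{move} replaces a smooth function $V(z,\la)$, $z\in\T^n$, by
\[
\widehat V=V+(\pa_\la+X)m ,
\]
where $X\in\Z^n$ and $m(z,\la)\ge0$ is smooth, provided that $\pa_\la V$, $\pa_\la\widehat V$, $(\pa_\la+X)V$ and $(\pa_\la+X)\widehat V$ are non-positive. It is \emph{strict} if these four functions are negative. It is \emph{admissible} if $\la$ ranges over $[0,1]$, both $V$ and $\widehat V$ take values in $(0,1)$, and $m(z,0)=m(z,1)=0$.
\end{definition}

One should think of $V(z,\la)$ as the proportion of the values of a further variable $\theta$ for which a solution exceeds $\la$, and of $m$ as entropy dissipation. We shall see that admissible moves are realised by entropy solutions. Our aim is to pass from $V=\frac12$, which describes an oscillation in $\theta$, to a function close to $w(z)\in\{0,1\}$. For this we must create large fluctuations in $z$ with little dissipation. The next notion measures how efficiently that can be done.

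\begin{definition}
A \emph{scheme} on $\T^n$ is a finite sequence of vectors $X_j\in\Z^n$ and smooth functions $m_j\ge0$ on $\T^n$, $1\le j\le J$, such that the functions $W_j=\sum_{i\le j}X_im_i$ (with $W_0=0$) satisfy
\[
X_jW_{j-1}<1,\qquad X_jW_j<1,\qquad 1\le j\le J .
\]
We write $M_j=\sum_{i\le j}m_i$, $W=W_J$, $M=M_J$, and require $\E M>0$. Note that $\E W=0$. The \emph{yield} of the scheme is $Y=\E W^2/\E M$.
\end{definition}

\begin{lemma}\label{lem:round}
Fix a scheme on $\T^n$ and constants $c_0,C_0>0$. For all sufficiently small $\delta$ with $1/\delta\in\N$ the following holds. Let $V(\zeta,\la)$ and $g(\zeta,\la)$ be smooth functions, with $\zeta$ in any torus, such that
\[
-\pa_\la V\ge c_0,\qquad0\le g\le-\pa_\la V,\qquad|g|+|\pa_\la g|+|\pa^2_\la g|\le C_0 ,
\]
and let $z\in\T^n$ be a new variable. Then the pairs $(X_j/\delta,\ \delta^2g\,m_j(z))$ define successive strict moves, which lead from $V$ to
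\[
V+\delta g\,W(z)+\delta^2(\pa_\la g)M(z).
\]
All intermediate functions differ from $V$ by $O(\delta)$.
\end{lemma}

\begin{proof}
After $j$ steps we reach $V_j=V+\delta gW_j+\delta^2(\pa_\la g)M_j$. Choose $q\in[0,1)$ such that $X_jW_i\le q$ for all $j$ and $i\in\{j-1,j\}$. For these indices, $\pa_\la V_i\le-c_0+O(\delta)$ and
\[
(\pa_\la+X_j/\delta)V_i=\pa_\la V+g\,X_jW_i+O(\delta)\le-(1-q)c_0+O(\delta).
\]
The implied constants depend only on $C_0$ and on the scheme.
\end{proof}

We call this sequence of moves a \emph{round} with amplitude $g$. The following lemma is the core of the counterexample.

\begin{lemma}\label{lem:yield}
There are schemes with arbitrarily large yield.
\end{lemma}

\begin{proof}
The scheme with $J=1$, $X_1=0$, $m_1=1$ has yield $0$. It is therefore enough to construct, from a scheme on $\T^n$ with yield $Y$, one with yield at least $Y+\frac1{50}$. Put
\[
\sigma^2=\E W^2,\qquad c=\E M,\qquad\rho=\frac1{16(Y+1)},\qquad\tau=\frac{2\log(1/(2\rho))}{\sigma^2+2c},
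\]
and $N=\lfloor\tau/\delta^2\rfloor$. Let $\chi:\mathbb C\to[0,1]$ be smooth, with $\chi(Z)=1$ for $|Z|\le\frac23$ and $\chi(Z)=0$ for $|Z|\ge\frac34$. For independent variables $z^1,\dots,z^N\in\T^n$ define $b_0=0$, $Z_0=\rho$, $\chi_k=\chi(Z_{k-1})$ and
\[
b_k=b_{k-1}+\delta\chi_kW(z^k),\qquad
Z_k=Z_{k-1}\bigl(1-i\delta\chi_kW(z^k)+\delta^2\chi_kM(z^k)\bigr).
\]
Then $|Z_k|$ is non-decreasing in $k$, and $|Z_k|\le\frac45$ if $\delta$ is small. For $\la\in\R$ let
\[
V^k=-\la+b_k+\re(Z_ke^{i\la}),\qquad\text{so that}\quad-\pa_\la V^k\ge\tfrac15 .
\]
The function $V^0$ is obtained from $-\la$ by the strict move with $X=0$ and $m=\rho(1+\sin\la)$. For small $\delta$, Lemma \ref{lem:round} shows that $V^k$ is obtained from $V^{k-1}$ by a round in the variable $z^k$, with amplitude
\[
g=-\chi_k\pa_\la V^{k-1}=\chi_k\bigl(1-\re(iZ_{k-1}e^{i\la})\bigr),\qquad\pa_\la g=\chi_k\re(Z_{k-1}e^{i\la}).
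\]

In all these moves $m$ and $V+\la$ are $2\pi$-periodic in $\la$, and the inequality $(\pa_\la+X)V<0$ reads $(\pa_\la+X)(V+\la)<1$. Regarding $\la$ as one more torus variable, we have therefore constructed a scheme on $\T\times\T^{nN}$, with vectors $(1,X)$ and with $\widetilde W=b_N+\re(Z_Ne^{i\la})$. The mean of $g$ in $\la$ is at most $1$, so
\[
\E\widetilde M\le\rho+c\tau,\qquad
\E\widetilde W^2=\E b_N^2+\tfrac12\E|Z_N|^2=\delta^2\sigma^2\sum_{k=1}^N\E\chi_k^2+\tfrac12\E|Z_N|^2 .
\]
The last equality holds because $\E W=0$ and $\chi_k$ depends only on $z^1,\dots,z^{k-1}$.

Let $Z_k^*$ be defined like $Z_k$, but with $\chi\equiv1$. By the weak law of large numbers, as $\delta\to0$,
\[
\log\frac{|Z_N^*|^2}{\rho^2}=\delta^2\sum_{k=1}^N(W^2+2M)(z^k)+O(\delta^2)\longrightarrow\tau(\sigma^2+2c)
\]
in probability. In other words, $|Z_N^*|\to\frac12$ in probability. On the set $\{|Z_N^*|\le\frac23\}$, monotonicity of $|Z_k^*|$ gives $\chi_k=1$ and $Z_k=Z_k^*$ for all $k$. Hence $\E\widetilde W^2\to\sigma^2\tau+\frac18$, and the lower limit of the new yield is at least
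\[
\frac{Yc\tau+\frac18}{c\tau+\rho}=Y+\frac{\frac18-Y\rho}{c\tau+\rho}>Y+\frac1{48}.
\]
Here we used $Y\rho<\frac1{16}$, $\rho\le\frac1{16}$ and $c\tau=2\log(8(Y+1))/(Y+2)\le\log8$. A sufficiently small $\delta$ gives the required scheme.
\end{proof}

\begin{lemma}\label{lem:top}
For every $\eps>0$ there are $n\in\N$, a Borel function $w:\T^n\to\{0,1\}$ and a finite sequence of admissible moves leading from the constant $\frac12$ to a function $V$ with $\|V-w\|_{L^1(\T^n\times[0,1])}\le\eps$.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $7\eps$ for $\eps<\frac14$. Take an integer $L\ge1/\eps$ and put
\[
V^+(\la)=\eps+(1-3\eps)(1-\la^L)+\eps(1-\la),\qquad V^-(\la)=1-V^+(1-\la).
\]
On $[0,1]$ both functions decrease from $1-\eps$ to $\eps$, with derivative at most $-\eps$. The first is concave, the second is convex, and $\int_0^1(1-V^+)=\int_0^1V^-\le3\eps$. Let $\overline V=\frac12(V^++V^-)$ and $\phi=\frac12(V^+-V^-)$. Then $0\le\phi\le\frac12$, $\phi(0)=\phi(1)=0$ and $\int_0^1|\phi'|\le1$. As $\overline V$ is decreasing and has mean $\frac12$, it is obtained from $\frac12$ by the admissible move with $X=0$ and $m=\int_0^\la(\overline V-\frac12)$.

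Choose $\eta\in(0,\eps)$ so small that the functions
\[
V_{b,r}=\overline V+b\phi+r\phi',\qquad|b|\le1+2\eta,\quad0\le r\le3\eta,
\]
satisfy $\eta\le V_{b,r}\le1-\eta$ and $V_{b,r}'\le-\eta$. Let $\chi(b,r)\in[0,1]$ be smooth, equal to $1$ if $|b|\le1$ and $r\le\eta$, and equal to $0$ if $|b|\ge1+\eta$ or $r\ge2\eta$. By Lemma \ref{lem:yield} there is a scheme with yield $Y\ge8/(\eps\eta)^2$. Put $b_0=r_0=0$, $\chi_k=\chi(b_{k-1},r_{k-1})$ and
\[
b_k=b_{k-1}+\delta\eta\chi_kW(z^k),\qquad r_k=r_{k-1}+\delta^2\eta\chi_kM(z^k).
\]
For small $\delta$ the pairs $(b_k,r_k)$ stay in the above range. Moreover, $V_{b_k,r_k}$ is obtained from $V_{b_{k-1},r_{k-1}}$ by a round with amplitude $\eta\chi_k\phi$, and all moves of this round are admissible.

Choose $N$ with $4/\eps\le N\delta^2\eta^2\,\E W^2\le8/\eps$. Then
\[
\delta^2\eta^2\,\E W^2\sum_{k=1}^N\E\chi_k^2=\E b_N^2\le4,\qquad
\E r_N\le N\delta^2\eta\,\E M\le\frac8{\eps\eta Y}\le\eps\eta .
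\]
Hence $\E\chi_k^2\le\eps$ for some $k\le N$. Outside a set of measure at most $2\eps$ we then have $\chi_k<1$ and $r_{k-1}\le r_N\le\eta$, and so $|b_{k-1}|>1$. At such points $V=V_{b_{k-1},r_{k-1}}$ is within $2\eta$ of $V^+$ or of $V^-$ in $L^1(0,1)$, according to the sign of $b_{k-1}$. With $w=\one_{\{b_{k-1}>0\}}$ we get $\|V-w\|_{L^1}\le2\eps+2\eta+3\eps\le7\eps$.
\end{proof}

We now translate moves into conservation laws on $\T^\N$. A \emph{state} is a Borel function $U:\T^\N\to[0,1]$ which depends on finitely many coordinates.

\begin{definition}
An \emph{elementary flow of index $k$} is a pair $e=(X,F)$. Here $X$ is a finitely supported sequence of integers whose first non-zero entry is $X_k$, and $F(\omega,\la)$ is a smooth compactly supported function of $(\omega_1,\dots,\omega_{k-1},\la)\in\T^{k-1}\times\R$. For two states we write $U\xrightarrow{e}U'$ if, for every $\omega\in\T^\N$, the entropy solution to
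\begin{equation}\label{line}
\pa_tv+\pa_rF(\omega,v)=0,\qquad v(0,r)=U(\omega+rX),\qquad r\in\T,
\end{equation}
satisfies $v(1,r)=U'(\omega+rX)$ for a.e.~$r$.
\end{definition}

If $U$ does not depend on the coordinates in the support of $X$, then $U\xrightarrow{e}U$. Let $S=\one_{[0,\pi)}$ be the square wave on $\T$.

\begin{proposition}\label{prop:exchange}
For every $\eps>0$ there are $n\in\N$ and a Borel function $\Theta:\T^n\to\{0,\pi\}$ with the following property. Let $\theta'$, $z=(z_1,\dots,z_n)$ and $\theta$ be coordinates of $\T^\N$, occurring in this order. Then there are elementary flows $e_1,\dots,e_L$, whose vectors are supported in the coordinates $(z,\theta)$, such that for every Borel function $\Theta_0$ of finitely many other coordinates there are states
\[
U_0\xrightarrow{e_1}U_1\xrightarrow{e_2}\cdots\xrightarrow{e_L}U_L
\]
with
\begin{equation}\label{ends}
\E|U_0-S(\theta+\Theta_0)|+\E|U_L-S(\theta'+\Theta(z))|\le\eps .
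\end{equation}
\end{proposition}

\begin{proof}
\textbf{I.} For a function $V(z,\la)\in(0,1)$, non-increasing in $\la$, put
\[
U_V(z,\theta)=\int_0^1\one_{\{\theta<2\pi V(z,\la)\}}\,d\la,\qquad\theta\in[0,2\pi).
\]
Then $\one_{\{U_V>\la\}}=\one_{\{\theta<2\pi V(z,\la)\}}$ for a.e.~$\la\in(0,1)$. We claim that if an admissible move leads from $V$ to $\widehat V$, then at most three elementary flows lead from $U_V$ to $U_{\widehat V}$.

We use the kinetic description of entropy solutions \cite{Bre,LPT}. Suppose that $v\in C([0,1];L^1(\T))$ takes values in $[0,1]$, and that $h=\one_{\{v>\la\}}$ satisfies
\[
\pa_th+\pa_\la F\,\pa_rh=\pa_\la\gamma,\qquad0<\la<1,
\]
where the measures $\gamma(\la)\ge0$ depend smoothly on $\la$ and vanish for $\la=0,1$. Integration over $(\kappa,1)$ and over $(0,\kappa)$ gives Kruzhkov's inequalities, so $v$ is an entropy solution.

First let $V^t(z,\la)=V(z+t\la X,\la)$, $0\le t\le1$, and define $\widehat V^t$ in the same way. These functions are non-increasing in $\la$, because $\pa_\la+tX$ is a convex combination of $\pa_\la$ and $\pa_\la+X$. For $v(t,r)=U_{V^t}(z+rX,\theta)$, the function $h$ depends on $(t,r)$ only through $r+t\la$. Thus the flow with vector $X$ and $F=-\la^2/2$ leads from $U_V$ to $U_{V^1}$. Likewise, the flow with vector $X$ and $F=\la^2/2$ leads from $U_{\widehat V^1}$ to $U_{\widehat V}$. If $X=0$, these two flows are omitted.

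Next let $F(z,\la)=2\pi m(z+\la X,\la)$, so that $\pa_\la F=2\pi(\widehat V^1-V^1)$. For $V_t=(1-t)V^1+t\widehat V^1$, the function $h=\one_{\{0\le\theta<2\pi V_t\}}$ on $\T$ satisfies
\[
\pa_th+\pa_\la F\,\pa_\theta h=\pa_\la\bigl(F\,\delta_{\theta=0}\bigr).
\]
Since $F\ge0$ vanishes for $\la=0,1$, the flow in the direction $\theta$ with flux $F$ leads from $U_{V^1}$ to $U_{\widehat V^1}$. It is elementary because $z$ precedes $\theta$. In each case we extend $F$ from $\la\in[0,1]$ to a smooth function with compact support. This proves the claim.

\smallskip
\noindent\textbf{II.} By Lemma \ref{lem:top} and step I, some flows $(X^j,F^j)$, $1\le j\le L$, lead through states $\widetilde U_j(z,\theta)$ from $\widetilde U_0=S(\theta)$ to a state $\widetilde U_L=U_V$ with
\[
\E|\widetilde U_L-w|=\|V-w\|_{L^1}\le\eps/3 .
\]
Choose closed arcs $I_+\subset(0,\pi)$ and $I_-\subset(\pi,2\pi)$ of total measure at least $1-\eps/3$. Choose smooth functions $\kappa_\pm$ on $\T$ with disjoint supports, such that $\kappa_\pm=1$ on $I_\pm$. Let $e_j$ have the vector $X^j$ and the flux
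\[
\kappa_+(\theta')F^j(\cdot,\la)-\kappa_-(\theta')F^j(\cdot,1-\la).
\]
Put $U_j=\widetilde U_j(z,\theta+\Theta_0)$ for $\theta'\in I_+$, $U_j=1-\widetilde U_j(z,\theta+\Theta_0+\pi)$ for $\theta'\in I_-$, and $U_j=0$ otherwise.

The fluxes do not depend on $\theta$. Also, if $v$ is an entropy solution for the flux $F(\la)$, then $1-v$ is one for $-F(1-\la)$. Hence $U_{j-1}\xrightarrow{e_j}U_j$. For $\theta'\in I_+\cup I_-$ we have $U_0=S(\theta+\Theta_0)$. With $\Theta=\pi(1-w)$, the function $S(\theta'+\Theta)$ equals $w$ for $\theta'\in I_+$ and $1-w$ for $\theta'\in I_-$. This gives \eqref{ends}.
\end{proof}

\section{Non-existence of strong traces -- proof of Theorem \ref{thm:counter}}\label{sec:counter}

We use the following facts from Kruzhkov's theory \cite{Kru}. Let $\mff$ be a smooth flux on $\R\times\T^2\times\R$ of the form \eqref{form}, with bounded derivatives. For data at time $s$ with values in $[0,1]$, equation \eqref{scl} has a unique entropy solution in $C([s,\infty);L^1(\T^2))$, and it takes values in $[0,1]$. The solution operators $\cS(s,t)$ are $L^1$ contractions and preserve constants. If a sequence of such fluxes converges uniformly with all derivatives, the solutions with a fixed datum converge in $L^1(\T^2)$ at every time. The last fact follows from the uniform $L^1$ moduli of continuity in \cite{Kru} and from uniqueness.

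Given a sequence $\mn=(n_1,n_2,\dots)$ of positive integers and $\omega\in\T^\N$, we associate with a state $U$ the function
\[
U^\omega(\mx)=U(\omega+x_2\mn),\qquad\mx\in\T^2 .
\]
By translation invariance,
\begin{equation}\label{iso}
\E\|U^\omega-(U')^\omega\|_{L^1(\T^2)}=\E|U-U'| .
\end{equation}
A flux in the direction $x_2$ cannot move a coarse scale without disturbing all the finer ones. In the next lemma we get around this with the help of the variable $x_1$.

\begin{lemma}\label{lem:sim}
Let $(e_i)_{i\in\N}$ be elementary flows, only finitely many of which have any given index. For each $i$, let $I_i$ be an open interval of times, and let $\mathcal P_i$ be a finite set of pairs of states with $U\xrightarrow{e_i}U'$. Then there is a sequence $\mn$, each term of which is an even multiple of the preceding one, with the following property.

For all $i$ and $\omega$ there is a smooth flux $\mff^{i,\omega}$ of the form \eqref{form}, supported in $t\in I_i$, with $\|\mff^{i,\omega}\|_{C^i}\le2^{-i}$, whose solution operator $\cS_i$ across $I_i$ satisfies
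\[
\|\cS_iU^\omega-(U')^\omega\|_{L^1(\T^2)}\le\Delta_i(\omega),\qquad(U,U')\in\mathcal P_i .
\]
Here $\Delta_i$ is measurable and $\E\Delta_i\le2^{-i}$.
\end{lemma}

\begin{proof}
Consider one flow $e_i=(X,F)$, of index $k$. Let $\mathcal U$ be the set of states occurring in $\mathcal P_i$, and put $\eps=2^{-i-2}/\#\mathcal U$. Choose $\eta>0$ such that $\E|U(\cdot+h)-U|\le\eps$ whenever $U\in\mathcal U$ and all entries of $h$ are within $\eta$ of $2\pi\Z$. Then choose $q\in\N$ and a smooth staircase function $\sigma:\T\to[0,2\pi]$ such that, for $r\in[0,2\pi)$ outside a set of measure $\eps$,
\begin{equation}\label{stair}
\sigma(r)\in\tfrac{2\pi}q\Z,\qquad|\sigma(r)-r|\max_j|X_j|\le\eta/2 .
\end{equation}
With $n_0=1$, we shall require that
\begin{equation}\label{ratios}
\frac{n_j}{n_{j-1}}\in2q\N,\qquad\frac{n_j}{n_{j-1}}\ge\frac{4\pi}\eta\sum_m|X_m|\qquad\text{for all }j\ge k .
\end{equation}
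For $p\in\N$ put $\psi(x_1)=\sigma(px_1)\sum_mX_m/n_m$. If $r=px_1$, reduced modulo $2\pi$, satisfies \eqref{stair}, then for every $j$
\[
n_j\psi(x_1)=\sigma(r)X_j+\sigma(r)\sum_{m<j}X_m\frac{n_j}{n_m}+\sigma(r)\sum_{m>j}X_m\frac{n_j}{n_m}.
\]
Only $m\ge k$ contribute. By \eqref{ratios}, the second term lies in $2\pi\Z$, and the third has modulus at most $\eta/2$. So all entries of $\psi(x_1)\mn-px_1X$ are within $\eta$ of $2\pi\Z$. Consequently the function
\[
\Delta_U(\omega)=\int_{\T^2}\bigl|U\bigl(\omega+(x_2+\psi(x_1))\mn\bigr)-U(\omega+x_2\mn+px_1X)\bigr|\,d\mx
\]
satisfies $\E\Delta_U\le2\eps$ for $U\in\mathcal U$.

Now let the three fluxes
\[
\bigl(0,-\psi(x_1)\la\bigr),\qquad\bigl(p^{-1}F(\omega+x_2\mn,\la),0\bigr),\qquad\bigl(0,\psi(x_1)\la\bigr)
\]
act one after another, each for unit time. More precisely, multiply them by smooth non-negative functions of $t$ with integral $1$, supported in consecutive subintervals of $I_i$, and by a cutoff in $\la$ equal to $1$ on $[0,1]$. Let $\mff^{i,\omega}$ be the sum.

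The first flux maps $U^\omega$ to $U(\omega+(x_2+\psi(x_1))\mn)$. The second acts separately on each line $x_2=\mathrm{const}$, and by \eqref{line} with $r=px_1$ it maps $U(\omega+x_2\mn+px_1X)$ to $U'(\omega+x_2\mn+px_1X)$. The third maps $U'(\omega+(x_2+\psi(x_1))\mn)$ to $(U')^\omega$. By $L^1$ contraction the error is at most $\Delta_U+\Delta_{U'}$, so we can take $\Delta_i=2\sum_{U\in\mathcal U}\Delta_U$. Furthermore,
\[
\|\mff^{i,\omega}\|_{C^i}\le C_i\bigl(n_{k-1}^{\,i}/p+p^{\,i}/n_k\bigr),
\]
where $C_i$ does not depend on $\omega$, $p$ or $\mn$.

It remains to choose the parameters, which we do by induction on $k$. Given $n_1,\dots,n_{k-1}$, choose a large $p$ for each of the finitely many flows of index $k$. Then choose $n_k$ so large that the required $C^i$ bounds hold for these flows, and such that \eqref{ratios} holds at $j=k$ for the finitely many flows of index at most $k$. In all cases we take $n_k$ to be an even multiple of $n_{k-1}$.
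\end{proof}

We now concatenate infinitely many changes of scale, as in the examples of Aizenman \cite{Aiz} and Depauw \cite{Dep} for linear transport by rough vector fields. To obtain both parts of the theorem at once, we make the trace fail for a set of initial times of positive measure.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{I.} Call $[0,1)$ the interval of generation $0$. For $j\ge1$, divide each interval of generation $j-1$ into $2^{j+1}$ equal half-open parts. The last part is a \emph{gap} of generation $j$, and the others are intervals of generation $j$. Let $\mathcal G_j$ be the finite set of gaps of generation $j$, and let $K$ be the set of points of $[0,1)$ which lie in no gap. Then $0\in K$ and $|K|\ge\frac12$.

Apply Proposition \ref{prop:exchange} with $\eps_j=2^{-j}/(\#\mathcal G_j\,\#\mathcal G_{j+1})$, obtaining a dimension $n(j)$ and a function $\Theta_j$. Name the coordinates of $\T^\N$, in order,
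\[
\theta_1,\ (z^G)_{G\in\mathcal G_1},\ \theta_2,\ (z^G)_{G\in\mathcal G_2},\ \theta_3,\ \dots,
\]
where $z^G\in\T^{n(j)}$ for $G\in\mathcal G_j$. For such $G$ put
\[
U_G=S\bigl(\theta_j+\Theta_j(z^G)\bigr).
\]
Attach to $G$ the flows of Proposition \ref{prop:exchange} for $(\theta',z,\theta)=(\theta_j,z^G,\theta_{j+1})$, and assign to them consecutive disjoint open subintervals of $G$. For these flows we record the following pairs of states:
\begin{itemize}
\item for each $G'\in\mathcal G_{j+1}$, the pairs in the chain $U_0\to\dots\to U_L$ for $\Theta_0=\Theta_{j+1}(z^{G'})$, which starts near $U_{G'}$ and ends near $U_G$;
\item for each gap $G''\ne G$ of generation at most $j$, the pair $(U_{G''},U_{G''})$. This is allowed because $U_{G''}$ depends neither on $z^G$ nor on $\theta_{j+1}$.
\end{itemize}
Only finitely many flows have a given index, so Lemma \ref{lem:sim} applies to the family of all of them.

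Let $\Delta_G(\omega)$ be the sum of the errors $\Delta_i(\omega)$ of the flows attached to $G$, plus the sum over $G'\in\mathcal G_{j+1}$ of the endpoint errors
\[
\|U_0^\omega-U_{G'}^\omega\|_{L^1}+\|U_L^\omega-U_G^\omega\|_{L^1}.
\]
By \eqref{ends}, \eqref{iso} and the choice of $\eps_j$, we have $\E\sum_G\Delta_G\le2$. Fix $\omega$ such that $\sum_G\Delta_G(\omega)<\infty$, and put
\[
\mff=\sum_i\mff^{i,\omega},\qquad\delta_j=\sum_{m\ge j}\ \sum_{G\in\mathcal G_m}\Delta_G(\omega).
\]
The first series converges uniformly with all derivatives on $\R\times\T^2\times\R$, and $\delta_j\to0$.

\smallskip
\noindent\textbf{II.} Let $s\in K$. Let $G_j\in\mathcal G_j$ be the last part of the interval of generation $j-1$ which contains $s$, and let $t_j$ be its right endpoint. Then $t_j\downarrow s$, and $G_j$ is a final segment of $[t_{j+1},t_j)$.

Every other gap in $[t_{j+1},t_j)$ has generation at least $j+1$ and differs from $G_{j+1}$. Its flows therefore preserve $U^\omega_{G_{j+1}}$, up to the recorded errors. The flows of $G_j$ then carry $U^\omega_{G_{j+1}}$ to $U^\omega_{G_j}$, again up to the recorded errors. By $L^1$ contraction the errors add up, so
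\begin{equation}\label{chain}
\|\cS(t_m,t_j)U^\omega_{G_m}-U^\omega_{G_j}\|_{L^1}\le\delta_j,\qquad m>j .
\end{equation}
As infinitely many flows act between $t_m$ and $t_j$, we first derive \eqref{chain} for the finite partial sums of $\mff$ which contain all flows of $G_j,\dots,G_{m-1}$, and then pass to the limit.

By \eqref{chain}, the solutions $u_j(t)=\cS(t_j,t)U^\omega_{G_j}$ satisfy $\|u_m(t)-u_j(t)\|_{L^1}\le\delta_j$ for $m>j$ and $t\ge t_j$. They converge to an entropy solution $u^s\in C((s,\infty);L^1(\T^2))$ with values in $[0,1]$, and
\begin{equation}\label{close}
\|u^s(t_j)-U^\omega_{G_j}\|_{L^1}\le\delta_j .
\end{equation}

\smallskip
\noindent\textbf{III.} Let $N_j$ be the entry of $\mn$ corresponding to $\theta_j$. All later entries are even multiples of $N_j$, so the shift $x_2\mapsto x_2+\pi/N_j$ changes the sign of $U^\omega_{G_j}-\frac12$. Since $N_j\to\infty$, we get $U^\omega_{G_j}\wsto\frac12$. By the equation, $t\mapsto\int u^s(t)\phi\,d\mx$ is Lipschitz on $(s,\infty)$ for smooth $\phi$, so \eqref{close} gives $u^s(t)\wsto\frac12$ as $t\downarrow s$.

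On the other hand, $U^\omega_{G_j}$ takes only the values $0$ and $1$, and $\|u^s(t)-\frac12\|_{L^1}$ is non-increasing in $t$. Hence \eqref{close} gives
\begin{equation}\label{nostrong}
\lim_{t\downarrow s}\|u^s(t)-\tfrac12\|_{L^1(\T^2)}=\tfrac12 .
\end{equation}
Since $|u^s-\frac12|\le\frac12$, this means that $|u^s(t)-\frac12|\to\frac12$ in $L^1(\T^2)$.

The distributions $\gamma_\la$ in \eqref{e-c} are non-negative, and integration over $\T^2$ shows that $\gamma_\la((s,\infty)\times\T^2)\le1$. They depend continuously on $\la$ as distributions, and hence weakly-$\star$ as measures. Taking $s=0$ and extending periodically, we obtain (a).

\smallskip
\noindent\textbf{IV.} For (b), take the flux $\bigl(\mff_1(x_3,x_2,\la),\,\mff_2(x_3,x_1,\la),\,\la\bigr)$ on $\R^3$. Put $u^s\equiv\frac12$ for $s\notin K$, and
\[
u(t,x_1,x_2,x_3)=u^{x_3-t}(x_3,x_1,x_2),\qquad t>0 .
\]
This defines a measurable function, because each approximation $u_j$ depends on $s$ only through $G_j$ and the bounds $\delta_j$ are uniform in $s$.

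In the variables $s=x_3-t$ and $\tau=x_3$ we have $\pa_t+\pa_{x_3}=\pa_\tau$, and $t>0$ means $\tau>s$. The entropy inequalities for $u$, and the uniform bound on the mass of $\gamma_\la$, therefore follow by integrating those for $u^s$ in $s$. By step III and dominated convergence, $u(t,\cdot)\wsto\frac12$ as $t\to0^+$, while \eqref{nostrong} gives
\[
\|u(t,\cdot)-\tfrac12\|_{L^1(\T^2\times[0,2])}\to|K|/2>0 .\qedhere
\]
\end{proof}

\section{Concluding remarks}

We finish by indicating the scope of the results.

\begin{itemize}
\item[1.] The flux in Theorem \ref{thm:counter}(a) vanishes to infinite order at $t=0$. It thus has the same Taylor expansion there as the zero flux, for which strong traces exist. This is why condition (i) of Definition \ref{def:str} is imposed in a neighbourhood of the initial hyperplane, whereas (ii) is needed only at $t=0$.

\item[2.] The hypothesis of Theorem \ref{thm:multi} is sufficient but not necessary, as Theorem \ref{thm:1d} shows. We have not characterised the coefficients for which all quasi-solutions have strong traces.

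\item[3.] Our construction uses the dependence of the flux on $t$, $x_1$ and $x_2$, and it uses cutoff functions. It leaves open the trace property in three narrower classes: real analytic fluxes, fluxes $\mff(t,\la)$ for $d\ge2$, and time-independent fluxes for $d=2$.
\end{itemize}

\end{document}
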